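\documentclass{amsart}
\usepackage[UKenglish]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}{Claim}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Lr}{\mathcal{L}_{\mathrm{r}}}
\newcommand{\Lor}{\mathcal{L}_{\mathrm{or}}}
\newcommand{\pow}[1]{(\!(#1)\!)}
\newcommand{\dv}[1]{{#1}^{\mathrm{div}}}
\newcommand{\vmin}{v_{\min}}

\title[Short proofs on definable henselian valuations]{Short proofs of two
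theorems on the definability of henselian valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Krapp, Kuhlmann and Link proved that one parameter suffices to define a
henselian valuation whose value group is not closed in its divisible hull. They
showed that the parameter is needed by constructing ordered henselian valued
fields, with prescribed value group, on which no non-trivial henselian valuation
is definable without parameters. We give simpler proofs of both theorems. For
the first, we write the valuation ideal as a product of two definable fractional
ideals. For the second, we replace the inverse limit construction of a
$t$-henselian non-henselian field by one application of Zorn's Lemma inside a
Hahn field.
\end{abstract}

\maketitle

\section{Introduction}

Whether a henselian valuation can be recovered from the field operations by a
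first-order formula is a question that first arose in work on decision problems
(cf.~e.g.~\cite{ax}). It has since been studied systematically
(cf.~e.g.~\cite{hong,fehm,jahnke,anscombe,boissonneau}). Sometimes the value
group alone forces a positive answer. The following result of Hong is of this
kind; here $\Lr$ is the language of rings.

\begin{fact}{\rm\cite[Corollary~2 and Theorem~3]{hong}.}\label{fact:hong}
A henselian valuation is $\Lr$-definable with one parameter if its value group
has a least positive element or, for some prime $p$, has a $p$-regular convex
subgroup which is not $p$-divisible.
\end{fact}

For densely ordered value groups, Krapp, Kuhlmann and Link \cite{kkl} found a
weaker, topological hypothesis. This is the first of their two main theorems,
and we reprove both in this paper.\footnote{Theorems~\ref{thm:A} and~\ref{thm:B}
carry the same letters as in \cite{kkl}. They are proved below as
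Theorems~\ref{thm:def} and~\ref{thm:nondef}.}

\begin{thmx}\label{thm:A}
If the value group of a henselian valued field $(K,v)$ is not closed in its
divisible hull, then $\OO_v$ is defined by an $\Lr$-formula with a single
parameter from $K$.
\end{thmx}

The proof in \cite{kkl} follows Hong's method. It defines a fractional ideal by
means of the polynomial $Y^n-Y^{n-1}$, builds two further sets from it, and
identifies the last of them with the valuation ideal by a case analysis. In
Section~\ref{sec:def} we keep the first step and drop the others. We carry that
step out for the parameter and for its inverse, and the valuation ideal is the
product of the two resulting sets.

The second theorem implies that the parameter cannot be removed, even in the
language $\Lor$ of ordered rings (see Example~\ref{ex:optimal}).

\begin{thmx}\label{thm:B}
For every non-trivial ordered abelian group $A$, some ordered field $(L,<)$
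carries a henselian valuation $v$ with value group $\coprod_{-\omega}A$, while no
non-trivial henselian valuation on $L$ is $\Lor$-definable without parameters.
\end{thmx}

Most of the work in \cite{kkl} goes into Theorem~\ref{thm:B}.\footnote{The weaker
statement that $v$ itself need not be definable without parameters has a short
proof, see \cite[Remark~4.8~(1)]{kkl}. That argument does not deal with the
remaining henselian valuations on the field.} One needs an ordered field $K$ with
no non-trivial henselian valuation which has, for each $n$, a valuation with
prescribed value group satisfying Hensel's Lemma up to degree $n$. The
constructions of such fields known to us all follow Prestel and Ziegler
\cite[page~338]{prestelziegler} (cf.~\cite[Section~6]{fehm},
\cite[Section~6]{jahnke} and \cite[Section~4]{anscombe}). In the version of
\cite[Construction~4.5]{kkl}, one builds a tower of partial henselisations and
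passes to the inverse limit along the residue maps. One then has to make the
limit an ordered field, lift zeros through the tower and compute the value
groups.

In Section~\ref{sec:constr} we take instead a subfield $K$ of a Hahn field that
is maximal subject to keeping certain roots out of its residue fields. The
ordering, the valuations and their value groups are inherited from the Hahn
field. The required instances of Hensel's Lemma follow from maximality and a
comparison of degrees. Fields that are maximal with respect to omitting an
element are a classical device going back to Artin (cf.~\cite{quigley}), and a
large prime degree is already the obstruction to henselianity in
\cite[Lemma~6.4]{fehm} and \cite[Lemma~4.4]{kkl}. Our contribution is to impose
all obstructions at once, on the residue fields of a single field. The short
passage from $K$ to Theorem~\ref{thm:B} is the argument of \cite{kkl}, which we
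include in full. No result of \cite{kkl} is assumed.

Section~\ref{sec:further} mentions later developments and a question.

\section{Preliminaries}\label{sec:prelim}

Our notation follows \cite{kkl}, and our reference for valuation theory is
\cite{engler}. We write $\N=\{1,2,\ldots\}$ and $-\omega=\{\ldots,-2,-1,0\}$.

A valuation $v$ on a field $K$ has \textbf{valuation ring} $\OO_v$,
\textbf{valuation ideal} $\MM_v$, \textbf{value group} $vK$ and \textbf{residue
field} $Kv$. The residue of $a\in\OO_v$ is written $av$. For a subfield
$E\subseteq K$, the residue field of $v|_E$ is a subfield $Ev$ of $Kv$. We call
$v$ \textbf{definable} if the set $\OO_v$ is, and \textbf{$0$-definable} if no
parameters are needed.

For $n\in\N$, the valuation $v$ is \textbf{$n_\leq$-henselian} if, for every
monic $f\in\OO_v[X]$ of degree at most $n$, every simple zero in $Kv$ of the
residue polynomial of $f$ lifts to a zero of $f$ in $\OO_v$
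\cite[Definition~6.1]{fehm}. This is a first-order property of $(K,\OO_v)$, and
$v$ is \textbf{henselian} if and only if it holds for all $n$. A field is called
\textbf{henselian} if it has a non-trivial henselian valuation, and
\textbf{$t$-henselian} if it is elementarily equivalent to such a field.

The \textbf{divisible hull} $\dv{G}$ of an ordered abelian group $G$ carries the
order topology. The \textbf{Hahn sum} $\coprod_{\gamma\in-\omega}A_\gamma$ of
ordered abelian groups $A_\gamma$ is their direct sum, in which a non-zero
element has the sign of its non-zero entry of least index. We write
$\coprod_{-\omega}A$ if all $A_\gamma$ equal $A$.

For a field $k$, the \textbf{Hahn field} $k\pow{G}$ consists of the series
$s=\sum_{g\in G}s_gt^g$ with $s_g\in k$ and well-ordered support. The least
element of the support is $\vmin(s)$. The valuation $\vmin$ is henselian, with
value group $G$ and residue field $k$, and all its coarsenings are henselian as
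well. If $k$ is ordered, then $k\pow{G}$ is ordered by the sign of the
coefficient at $\vmin(s)$. The series of finite support form the \textbf{group
ring} $k[G]$, whose field of fractions is $k(G)\subseteq k\pow{G}$.

We use the following standard results.

\begin{fact}\label{fact:val}\
\begin{enumerate}
\item\label{it:hens} If $(H,v)$ is henselian and $K\subseteq H$ is a subfield,
then $H$ contains a henselisation $K^{\mathrm h}$ of $(K,v|_K)$, and
$K^{\mathrm h}v=Kv$ {\rm\cite[Section~5.2]{engler}}.
\item\label{it:deg} For a finite extension $K\subseteq E$ of valued fields,
$[Ev:Kv]\leq[E:K]$ {\rm\cite[Section~3.2]{engler}}.
\item\label{it:convex} A henselian valuation ring of an ordered field is convex,
and hence contains $\Q$ {\rm\cite[Lemma~2.1]{knebusch}}.
\end{enumerate}
\end{fact}

\begin{fact}[Ax--Kochen--Ershov principle for ordered fields]\label{fact:ake}
{\rm\cite[Corollary~4.2]{farre}.}
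Let $v$ and $w$ be henselian valuations on ordered fields $(L,<)$ and $(F,<)$.
If $vL\equiv wF$ as ordered groups and $Lv\equiv Fw$ as ordered fields with the
induced orderings, then $(L,<,v)\equiv(F,<,w)$.
\end{fact}

\section{Definability with one parameter}\label{sec:def}

We begin with Theorem~\ref{thm:A}, whose proof needs only Hensel's Lemma.

\begin{theorem}\label{thm:def}
Let $v$ be a henselian valuation on a field $K$ such that $G=vK$ is not closed in
$\dv{G}$. Then $\OO_v$ is $\Lr$-definable with one parameter.
\end{theorem}

\begin{proof}
Let $\gamma\in\dv{G}\setminus G$ lie in the closure of $G$. Choose $n\geq2$ and
$\varepsilon\in K^\times$ with $v(\varepsilon)=n\gamma$, and put
$P(Y)=Y^n-Y^{n-1}$. For $c\in K$ with $v(c)\notin nG$ (we allow $c=0$) we
have\footnote{This is the step taken from \cite[proof of Theorem~3.1]{kkl}, where
the method is attributed to Hong \cite{hong}.}
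\begin{equation}\label{eq:P}
c\in P(K)\iff v(c)>0.
\end{equation}
Indeed, if $v(c)>0$, then the residue polynomial of $P(Y)-c$ has the simple zero
$1$, and Hensel's Lemma applies. Conversely, let $c=P(y)$. Then $v(y)\geq0$, as
otherwise $v(c)=nv(y)\in nG$. Hence $v(c)\geq0$, and $v(c)\neq0$ because
$0\in nG$.

Since $\gamma\notin G$, the values
$v(\varepsilon^{\pm1}x^n)=n(v(x)\pm\gamma)$ never lie in $nG$. By \eqref{eq:P},
the sets
\begin{align*}
I&=\{x\in K\mid \varepsilon^{-1}x^n\in P(K)\}=\{x\in K\mid v(x)>\gamma\},\\
J&=\{x\in K\mid \varepsilon x^n\in P(K)\}=\{x\in K\mid v(x)>-\gamma\}
\end{align*}
are therefore definable with the parameter $\varepsilon$. We show that
$$\MM_v=\{xy\mid x\in I,\ y\in J\}.$$
Every such product has positive value, and $0$ is such a product. Let
$a\in\MM_v\setminus\{0\}$. By the choice of $\gamma$, there is $g\in G$ with
$0<|g-\gamma|<v(a)$. Replacing $g$ by $g+v(a)$ if $g<\gamma$, we get
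$\gamma<g<\gamma+v(a)$. Any $x\in K$ of value $g$ then satisfies $x\in I$ and
$a/x\in J$.

Thus $\MM_v$ is definable with the parameter $\varepsilon$, and so is
$\OO_v=\{b\in K\mid 1\notin b\MM_v\}$.
\end{proof}

\begin{remark}
Written out, the condition $b\in\OO_v$ is the universal formula
$$\forall x,y,r,s\ \bigl((x^n=\varepsilon P(r)\wedge\varepsilon y^n=P(s))
\rightarrow bxy\neq1\bigr).$$
\end{remark}

\section{Maximal subfields and parameter-free definability}\label{sec:constr}

We first construct the field $K$ described in the introduction. We then deduce
Theorem~\ref{thm:B} and apply it to two value groups.

\begin{proposition}\label{prop:main}
Let the ordered abelian group $G$ be the union of a chain of convex subgroups
$\{0\}=G_0\subsetneq G_1\subsetneq G_2\subsetneq\cdots$. Then there is a
non-henselian ordered field $(K,<)$ which has, for each $n\in\N$, a convex
$n_\leq$-henselian valuation $u_n$ with $u_nK=G/G_n$.
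\end{proposition}

\begin{proof}
Let $H=\R\pow{G}$. For $m\in\N$, let $v_m$ be the coarsening of $\vmin$ with
value group $G/G_m$. It is henselian and convex. We identify $Hv_m$ with
$\R\pow{G_m}$, so that the residue map deletes the terms with exponent outside
$G_m$. Choose a prime $p_m\geq m$ and a positive $g_m\in G_m\setminus G_{m-1}$,
and set
$$a_m=1+t^{g_m}.$$
Note that $a_m$ is its own residue under $v_m$. Call a field $E$ with
$\R(G)\subseteq E\subseteq H$ \textbf{admissible} if
\begin{center}
for every $m\in\N$, the element $a_m$ is not a $p_m$-th power in $Ev_m$.
\end{center}

\begin{claim}\label{cl:start}
The field $\R(G)$ is admissible.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:start}]
\renewcommand{\qedsymbol}{$\Diamond$}
Any $x\in\R(G)$ can be written as $r/s$ with $r,s\in\R[G]$ and $\vmin(s)=0$. If
$v_m(x)\geq0$, then $v_m(r)\geq0$ and $xv_m=(rv_m)/(sv_m)\in\R(G_m)$. So it is
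enough to see that $a_m$ has no $p_m$-th root in $\R(G_m)$.

Such a root would lie in $\R(\Lambda)$ for a finitely generated subgroup
$\Lambda$ containing $g_m$. The free abelian group $\Lambda$ has a basis
$e_1,\ldots,e_\ell$ with $g_m=de_1$ for some $d\in\N$, and $\R(\Lambda)$ is the
rational function field in the variables $T_i=t^{e_i}$. In this field,
$a_m=1+T_1^d$ is a non-constant square-free polynomial, hence not a $p_m$-th
power.
\end{proof}

Residue fields commute with unions of chains, so the union of a non-empty chain
of admissible fields is admissible. By Zorn's Lemma there is a maximal admissible
field $K$. Give $K$ the ordering induced from $H$ and set $u_n=v_n|_K$. Then
$u_n$ is convex, and $u_nK=G/G_n$ because $K$ contains every $t^g$.

\begin{claim}\label{cl:nhens}
For each $n\in\N$, the valuation $u_n$ is $n_\leq$-henselian.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:nhens}]
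\renewcommand{\qedsymbol}{$\Diamond$}
Let $f\in\OO_{u_n}[X]$ be monic of degree at most $n$, and consider a simple zero
in $Ku_n$ of its residue polynomial. Lift it to a zero $\alpha$ of $f$ in the
henselisation of $(K,u_n)$ inside $(H,v_n)$, and set $E=K(\alpha)$. Then
$[E:K]\leq n$, and $Ev_n=Kv_n$ by Fact~\ref{fact:val}~\eqref{it:hens}. We check
that $E$ is admissible; the maximality of $K$ then gives $\alpha\in K$. Let
$m\in\N$.

\emph{Case 1: $m\leq n$.} If $x\in E$ and $v_m(x)\geq0$, then $v_n(x)\geq0$. So
there is $y\in K$ with $v_n(x-y)>0$, and hence $v_m(x-y)>0$. Thus $Ev_m=Kv_m$,
and this field contains no $p_m$-th root of $a_m$.

\emph{Case 2: $m>n$.} By Fact~\ref{fact:val}~\eqref{it:deg}, the degree
$d=[Ev_m:Kv_m]$ satisfies $d\leq n<p_m$, so it is prime to $p_m$. If $a_m$ were
a $p_m$-th power in $Ev_m$, then its norm $a_m^d$ would be a $p_m$-th power in
$Kv_m$, and therefore so would $a_m$. This contradicts the admissibility of $K$.
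\end{proof}

\begin{claim}\label{cl:nonhens}
Every henselian valuation on $K$ is trivial.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:nonhens}]
\renewcommand{\qedsymbol}{$\Diamond$}
Suppose that $w$ is a non-trivial henselian valuation on $K$. By
Fact~\ref{fact:val}~\eqref{it:convex}, the ring $\OO_w$ is convex and $Kw$ has
characteristic $0$. Choose a positive $c\in\MM_w$ and $m\in\N$ with
$\vmin(c)\in G_{m-1}$. Then $g_m>\vmin(c)$, so $0<t^{g_m}/c<1$ and
$t^{g_m}\in c\,\OO_w\subseteq\MM_w$. By Hensel's Lemma for $w$, there is $b\in K$
with $b^{p_m}=1+t^{g_m}=a_m$. Now $v_m(b)=0$ and $(bv_m)^{p_m}=a_m$, which
contradicts the admissibility of $K$.
\end{proof}

Claims~\ref{cl:nhens} and~\ref{cl:nonhens} show that $K$ has the required
properties.
\end{proof}

\begin{remark}
Let $G=\coprod_{\gamma\in-\omega}A_\gamma$ with all $A_\gamma\neq\{0\}$, and let
$G_n$ consist of the elements supported on $\{\gamma\mid\gamma>-n\}$. Then
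$G/G_n\cong\coprod_{\gamma\leq-n}A_\gamma$, so Proposition~\ref{prop:main} gives
the full conclusion of \cite[Construction~4.5]{kkl}. The proof works unchanged
with any ordered field in place of $\R$.
\end{remark}

We now transfer the properties of $K$ to a Hahn field. This is done as in
\cite[proof of Theorem~4.7]{kkl}, with an ultraproduct in place of the
Compactness Theorem.

\begin{theorem}\label{thm:nondef}
Let $A$ be a non-trivial ordered abelian group and let $G=\coprod_{-\omega}A$.
There is an ordered field $(L,<)$ with a henselian valuation $v$ such that $vL=G$
and every $0$-$\Lor$-definable henselian valuation on $L$ is trivial. In
particular, every $\Lor$-definition of $v$ needs a parameter.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:main} to the convex subgroups
$G_n=\coprod_{\gamma>-n}A$ of $G$. Shifting indices shows that
$u_nK=G/G_n\cong G$ for every $n$. Let $(F,<,w)$ be the ultraproduct of the
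structures $(K,<,u_n)$ along a non-principal ultrafilter on $\N$. For each $n$,
all $u_m$ with $m\geq n$ are $n_\leq$-henselian. So \L o\'s's Theorem shows that
$w$ is henselian, that $wF\equiv G$ and that $(F,<)\equiv(K,<)$.

Give $Fw$ the induced ordering, let $L$ be the ordered Hahn field $Fw\pow{G}$,
and let $v=\vmin$. By Fact~\ref{fact:ake},
$$(L,<)\equiv(F,<)\equiv(K,<).$$
For a parameter-free $\Lor$-formula $\varphi(x)$, the statement that $\varphi$
defines a non-trivial henselian valuation ring is expressed by a set of
$\Lor$-sentences. This statement fails in $(K,<)$, as $K$ is not henselian.
Hence it fails in $(L,<)$.
\end{proof}

The following two choices of $A$ are those of
\cite[Examples~4.9 and~4.10]{kkl}.

\begin{example}\label{ex:optimal}
Let $A=\Z[\frac12]$ and $G=\coprod_{-\omega}A$. The component of index $0$ of
$\dv{G}=\coprod_{-\omega}\Q$ is a convex copy of $\Q$, and it meets $G$ in the
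dense proper subgroup $A$. Hence $G$ is not closed in $\dv{G}$, and
Theorem~\ref{thm:nondef} shows that the parameter in Theorem~\ref{thm:A} is
needed. For $A=\Z$, the group $G$ has a least positive element, so the parameter
is also needed in the discrete case of Fact~\ref{fact:hong}.\qed
\end{example}

\section{Further work}\label{sec:further}

In \cite[Question~5.1]{kkl} it is asked which value groups force a henselian
valuation to be definable. Boissonneau, De Mase, Jahnke and Touchard
\cite{boissonneau} have answered this using the theory of spines of ordered
abelian groups. When parameters are allowed, the non-trivial groups with this
property are exactly those which have a least positive element or are not closed
in their divisible hull. Thus the hypothesis of Theorem~\ref{thm:A} cannot be
weakened for densely ordered value groups.

The inverse limit method has also produced $t$-henselian non-henselian fields
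with additional properties, which Proposition~\ref{prop:main} does not address.

\begin{question}
Can the notion of an admissible field be adapted so that maximal admissible
fields have small absolute Galois group, as in {\rm\cite[Section~6]{fehm}}, or
are of divisible-tame type in positive characteristic, as in
{\rm\cite[Section~4]{anscombe}}?
\end{question}

\end{document}
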